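\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,esint,enumerate}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theor}{Theorem}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Bb}{\bar{\mathbf B}}
\newcommand{\Rb}{\mathbf R}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
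\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sym}{{\operatorname{sym}}}
\newcommand{\one}{\mathds 1}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\textit{Step} #1. #2\par\noindent}

\title[Effective viscosity without mixing or separation]{On the cluster expansion of the effective viscosity without mixing or separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Einstein's formula is the first term of a cluster expansion for the effective viscosity of a dilute suspension of rigid particles. Duerinckx and Gloria justified this expansion to all orders for general dilute ensembles under two hypotheses: a uniform gap between the particles and an algebraic mixing rate. We remove both. For stationary ergodic ensembles of particles of arbitrary shape, which may touch, we construct all cluster coefficients and estimate the remainder by multi-point intensities and a moment of the cluster diameter. If the $j$-point intensities satisfy $\lambda_j\le\theta^j$ with $\theta$ small, the remainder after $k$ terms is $O(\theta^{k+1}|\log\theta|^k)$. For mixing and separated ensembles we obtain $O(\lambda_{k+1}|\log\lambda_{k+1}|^k)$, which eliminates the additional terms in the known estimate. We show that the logarithmic factor is attained at every order, and that the last bound fails by a power under ergodicity alone. As an application, we justify the Batchelor--Green correction for the equilibrium hard-sphere gas.

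\bigskip\noindent
{\sc MSC-class:} 76T20; 35R60; 76M50; 76D07; 60G55.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{General overview}

\subsection{Historical context}
Einstein~\cite{Einstein} predicted that rigid spheres occupying a small volume fraction $\varphi$ of a three-dimensional Stokes fluid multiply its viscosity by $1+\frac52\varphi$. The next correction is due to pairs of particles. Their interaction decays too slowly to be summed, and Batchelor and Green~\cite{BG} found how to renormalize the sum.

Einstein's formula has been proved under successively weaker hypotheses in~\cite{HM,NS,HW,GVHo}. The second-order term was obtained for widely spaced spheres in~\cite{GVH,GVM}, and by G\'erard-Varet~\cite{GV} for uniformly separated spheres with decaying correlations. The work closest to ours is the memoir of Duerinckx and Gloria~\cite{DG}, reviewed in~\cite{DGrev}. At first order, it requires only ergodicity and allows contacts. At higher orders, it requires uniform separation and, outside two specific dilution procedures, a quantitative form of ergodicity. Hypotheses of the same two types appear in the recent derivation of Batchelor's sedimentation formula~\cite{DGsed}.

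The effective viscosity itself can be defined by homogenization without either hypothesis; see~\cite{D,DGperc}, and~\cite{GVGL} for the scalar problem. Its expansion beyond first order has not been available in this generality. In particular, the results above do not give the second-order term for the equilibrium hard-sphere gas, in which gaps are arbitrarily small.

\subsection{Mathematical formulation and objectives}
Let $d\ge2$, $\rho\in(0,1]$, and $\kappa>4$. Consider a nonempty point process $\Pc=\{x_n\}_n$ on $\R^d$, marked with random open sets $I_n\subset B(x_n)$. These particles need be neither regular nor disjoint. We link $n$ and $n'$ if $I_n+\rho B$ meets $I_{n'}+\rho B$, we call the connected component $J_n$ of $n$ its \emph{cluster}, and we set
\[
r_n:=1+\diam\{x_{n'}:n'\in J_n\},\qquad
\Kc_j:=\E\Big[\sum_{n:x_n\in Q}\one_{\sharp J_n\ge j}\,r_n^\kappa\Big].
\]
The following is assumed throughout.

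\medskip\noindent
{\bf Assumption (H).} {\it The marked process is stationary and ergodic. There is a constant $\ell\ge\rho$ such that $|x_n-x_{n'}|_\infty\ge\ell$ for all $n\ne n'$. Moreover, $\Kc_2<\infty$.}

\medskip\noindent
The uniform separation condition of~\cite{DG} means that all clusters are singletons, so that $\Kc_j=0$ for $j\ge2$. For a symmetric trace-free matrix $E$, the effective viscosity is defined by
\begin{equation}\label{eq:B}
E:\Bb E:=|E|^2+\inf_\psi\E\big[|\D(\psi)|^2\big].
\end{equation}
Here $\psi$ ranges over divergence-free random fields with stationary, centered, square-integrable gradient such that $\D(\psi)+E=0$ in $\bigcup_nI_n$.

Cluster coefficients are defined by periodization, as in~\cite[Section~3.1]{DG}. Let $\T:=\R^d/L\Z^d$ and $X_L:=\{n:x_n\in Q_{L-2(\ell\vee(1+\rho))}\}$. For $S\subset X_L$, set $I_S:=\bigcup_{n\in S}I_n$ and
\begin{equation}\label{eq:energy}
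\Ec_L(S):=\min\Big\{\fint_\T|\D(\psi)|^2:\psi\in H^1(\T)^d,\ \Div\psi=0,\ (\D(\psi)+E)|_{I_S}=0\Big\}.
\end{equation}
With the difference operators $\delta^Ff(H):=\sum_{F'\subset F}(-1)^{\sharp(F\setminus F')}f(H\cup F')$, define
\[
E:\Bb_L^jE:=j!\,\E\Big[\sum_{F\subset X_L,\ \sharp F=j}\delta^F\Ec_L(\varnothing)\Big],\qquad
\Bb^j:=\lim_{L\uparrow\infty}\Bb^j_L,
\]
provided the limit exists. The remainder of the expansion is
\[
\Rb^{k+1}:=\Bb-\Id-\sum_{j=1}^k\tfrac1{j!}\Bb^j.
\]
Diluteness is measured by the multi-point intensities of~\cite{DG},
\begin{equation}\label{eq:lambda}
\lambda_j:=\sup_{z\in(\R^d)^j}\E[Z_j(z)],\qquad
Z_j(z):=\ell^{-dj}\sum_{n_1,\dots,n_j}^{\ne}\prod_{i=1}^j\one_{Q_\ell(z_i)}(x_{n_i})\le\ell^{-dj},
\end{equation}
and $\lambda:=\lambda_1$ is the usual intensity. In~\cite{DG}, $\ell$ is the exact minimal distance, which is one admissible choice here. Some statements involve the following condition.

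\medskip\noindent
{\bf Assumption (Mix).} {\it There are $\xi\ge\ell$ and $\beta\in(0,1]$ such that, for all Borel sets $U,V\subset\R^d$ and all events $A\in\sigma(\Pc\cap U)$ and $A'\in\sigma(\Pc\cap V)$,}
\[
|\Pm[A\cap A']-\Pm[A]\Pm[A']|\le(\xi/\dist(U,V))^\beta.
\]

For regular, uniformly separated, algebraically mixing particles, \cite[Theorems~5 and~9]{DG} give
\begin{equation}\label{eq:old}
|\Rb^{k+1}|\lesssim\sum_{j=k+1}^{2k+1}\lambda_j|\log\lambda|^{j-1}.
\end{equation}
We have three objectives: to remove separation, to determine what remains true without mixing, and to reduce the sum in~\eqref{eq:old} to its first term. The other terms can dominate, since $\lambda_{2k+1}$ may be comparable to $\lambda_{k+1}$.

\subsection{Main results}

\begin{theor}[Cluster expansion]\label{th:main}
Under Assumption {\rm(H)}, the tensor $\Bb$ is finite and the limits $\Bb^j$ exist for all $j\ge1$. Moreover, the following hold for all $k\ge1$.
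\begin{enumerate}[(i)]
\item \emph{General ergodic ensembles:} in terms of $\lambda^*_{k+1}:=\max_{k+1\le j\le2k}\lambda_j^{(k+1)/j}$,
\[
|\Rb^{k+1}|+|\Bb^{k+1}|\lesssim\lambda_{k+1}^*\log^k\Big(2+\frac1{\lambda_{k+1}^*}\Big)+\Kc_{k+1}.
\]
\item \emph{Mixing ensembles:} if {\rm(Mix)} also holds, then
\[
|\Rb^{k+1}|+|\Bb^{k+1}|\lesssim\lambda_{k+1}\log^k\Big(2+\frac\xi{\lambda_{k+1}}\Big)+\Kc_{k+1}.
\]
\end{enumerate}
The constants depend only on $d,\rho,\kappa,k$, and on $\beta$ in~(ii).
\end{theor}

Mixing implies $\lambda_{k+1}\ge\lambda^{k+1}$. Under the hypotheses of~\eqref{eq:old}, item~(ii) therefore gives $|\Rb^{k+1}|\lesssim\lambda_{k+1}|\log\lambda|^k$. If the intensities are dominated by those of a dilute Poisson process, the cluster condition holds automatically.

\begin{cor}[Poisson-like intensities]\label{cor:poisson}
Assume {\rm(H)}, except for the condition on $\Kc_2$. There is $\theta_0=\theta_0(d,\rho)>0$ such that, if $\lambda_j\le\theta^j$ for all $j$ and some $\theta\le\theta_0$, then $\Kc_2<\infty$ and
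\[
|\Rb^{k+1}|\lesssim\theta^{k+1}|\log\theta|^k\qquad\text{for all $k\ge1$}.
\]
\end{cor}

For a finite set $Y\subset\R^d$, let $\psi^Y$ minimize $\int_{\R^d}|\D(\psi)|^2$ among divergence-free fields with $\nabla\psi\in L^2(\R^d)$ and $\D(\psi)+E=0$ in $Y+B$. Set
\begin{equation}\label{eq:ea}
e(z):=\int_{\R^d}\big(|\D(\psi^{\{0,z\}})|^2-2|\D(\psi^{\{0\}})|^2\big),\qquad
a(z):=\int_{\R^d}\nabla\psi^{\{0\}}:\nabla\psi^{\{z\}}.
\end{equation}

\begin{cor}[Batchelor--Green formula for hard spheres]\label{cor:BG}
For the Gibbs measure of non-overlapping unit balls at small activity, with volume fraction $\varphi=\lambda|B|$,
\[
\Bb=\big(1+\tfrac{d+2}2\varphi+c_{\rm BG}\,\varphi^2\big)\Id+O(\varphi^3|\log\varphi|^2).
\]
The coefficient is given, for any $|E|=1$, by the absolutely convergent integrals
\[
c_{\rm BG}=\frac1{2|B|^2}\Big(\int_{|z|>2}(e+a)+\int_{|z|<2}a\Big).
\]
\end{cor}

The logarithm in~\eqref{eq:old} is shown to be needed at second order in~\cite[Theorem~7]{DG}, where the same is expected at higher orders. That work also expresses the belief that ergodicity alone is not enough for~\eqref{eq:old}. Our last result addresses both points.

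\begin{theor}[Optimality]\label{th:opt}
In each item below, there is a sequence of stationary ergodic ensembles of uniformly separated unit balls with the stated properties, with constants uniform along the sequence.
\begin{enumerate}[(i)]
\item For any given $k\ge1$: $\lambda_{k+1}\to0$, Assumption {\rm(Mix)} holds with $\beta=1$ and $\xi\lesssim1/\lambda_{k+1}$, and $|\Rb^{k+1}|\gtrsim\lambda_{k+1}|\log\lambda_{k+1}|^k$.
\item $\lambda_3\to0$ and $|\Rb^3|\gtrsim\lambda_3^{6/7}$.
\end{enumerate}
\end{theor}

Thus Theorem~\ref{th:main}(ii) is attained at every order, and $\lambda^*_3$ cannot be replaced by $\lambda_3$ in Theorem~\ref{th:main}(i). We do not claim that $\lambda^*_{k+1}$ is the best substitute. Nor do we recover the diagrammatic formulas and finite-volume convergence rates of~\cite{DG}. At first order, \cite[Theorem~1]{DG} has the finer logarithm $\log(2+\lambda/\lambda_2)$, and it also covers infinite clusters under moment bounds on inverse gaps.

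\subsection{Roadmap to the main results}
Let $\Pc^{(p)}$ be obtained by keeping each particle independently with probability $p$, and let $X_L^{(p)}$ be the corresponding subset of $X_L$. Since $\Ec_L(S)=\sum_{F\subset S}\delta^F\Ec_L(\varnothing)$, we have
\begin{equation}\label{eq:bL}
b_L(p):=\E\big[\Ec_L(X_L^{(p)})\big]=\sum_{j\ge1}\frac{p^j}{j!}\,E:\Bb_L^jE,
\end{equation}
where the sum is finite. This interpretation of cluster coefficients comes from~\cite{DG16,DG}. We use it to avoid estimating cluster formulas altogether. We only show that $b_L$ is close to \emph{some} polynomial of degree $k$ on each interval $[0,2^{-i}]$, and Campanato's iteration~\cite{Camp} then controls its Taylor remainder.

This leaves us free to modify the configuration. In Section~\ref{sec:refl}, we discard the particles that belong to groups of more than $k$ at a scale $h$, with $h^d$ logarithmically large. The method of reflections converges between the remaining groups, and contacts inside a group play no role. The formulation of reflections by orthogonal projections goes back to Luke~\cite{Luke}, and their estimation by Calder\'on--Zygmund theory to~\cite{HW,GVH,Hofer}.

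In Section~\ref{sec:poly}, we split interactions at a second scale $R$, which is algebraically large. Those below $R$ are summed in absolute value and produce the logarithms. Those above $R$ act only on local averages and are estimated in $L^q$, which requires no decay of correlations. Calder\'on--Zygmund bounds were used for a related purpose at second order in~\cite{GV}. Theorem~\ref{th:main} is deduced in Section~\ref{sec:limit}, Theorem~\ref{th:opt} in Section~\ref{sec:opt}, and the corollaries in Section~\ref{sec:concl}.

\subsection*{Notation}
\begin{enumerate}[$\bullet$]
\item We fix $k\ge1$, set $m:=k+1$, and take $|E|=1$. Statements on tensors follow by polarization. Constants in $\lesssim$, $\simeq$, and $O(\cdot)$ depend only on $d,\rho,\kappa,k,\beta$.
\item $B_r(x)$ is the open ball and $Q_r(x):=x+[-\frac r2,\frac r2)^d$; we omit $r=1$ and $x=0$. We write $\D(u)=(\nabla u)^\sym$, and $\sum^{\ne}$ is a sum over distinct indices.
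\item On $\T$, distances are periodic, $\|g\|_q:=(\fint_\T|g|^q)^{1/q}$, and $\langle f,g\rangle:=\int_\T f:g$. The conjugate exponent of $q$ is $q'$.
\end{enumerate}

\section{Reflections between small groups of particles}\label{sec:refl}

\subsection{Main results}
This section is deterministic. Let $\Gamma$ be the orthogonal projection of $L^2(\T)^{d\times d}$ onto the space $H$ of gradients of periodic divergence-free fields, and set
\[
\Nc_S:=\{g\in H:g^\sym=0\text{ in }I_S\}.
\]
On $H$ we have $\int_\T|g|^2=2\int_\T|g^\sym|^2$. Hence the minimizer $\psi_L^S$ of~\eqref{eq:energy} is the admissible field with $\nabla\psi_L^S\perp\Nc_S$.

We call a family of particles in $\T$ \emph{$(h,k)$-sparse} if it is partitioned into \emph{groups} $G$ of at most $k$ particles, such that centers in the same group are at sup-distance at most $kh$ and centers in different groups are at sup-distance more than $h$. We pick a center $x_G$ in each group.

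\begin{prop}[Representation by reflections]\label{prop:refl}
There is $h_0\simeq1$ such that the following holds for any $(h,k)$-sparse family $X'$ with $h_0\le h\le L$. To each group $G$ one can attach an open set $U_G\supset I_G$, lying within distance $O(1)$ of the centers of $G$, and self-adjoint operators $t_G(S)$, $S\subset G$, on $\Hc_G:=L^2(U_G)^{d\times d}$, with $\|t_G(S)\|\lesssim1$ and $t_G(\varnothing)=0$. On $\Hc:=\bigoplus_G\Hc_G\subset L^2(\T)^{d\times d}$, define
\[
|f|_q:=\Big(\frac{h^d}{L^d}\sum_G\|f_G\|_{\Hc_G}^q\Big)^{\frac1q},\qquad
(\Gamma'f)_G:=\sum_{G'\ne G}(\Gamma f_{G'})|_{U_G}.
\]
Then
\begin{equation}\label{eq:CZ}
|\Gamma'f|_q\lesssim(q+q')h^{-d}|f|_q,\qquad1<q<\infty.
\end{equation}
Moreover, for $S\subset X'$ and $t:=\bigoplus_Gt_G(S\cap G)$, we have
\begin{equation}\label{eq:rep}
\nabla\psi_L^S=-\Gamma\tau,\qquad2\Ec_L(S)=L^{-d}\langle E,\tau\rangle,\qquad\text{where }\tau:=t(1+\Gamma't)^{-1}E.
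\end{equation}
\end{prop}

To extract a sparse family from $X_L$, we take $R_0\le R\le L$ and set
\begin{equation}\label{eq:param}
q_0:=\log R,\qquad h:=\max\big\{\tfrac\ell2,(C_0\log R)^{1/d}\big\},\qquad R_0:=C_1\ell.
\end{equation}
The constant $C_0\simeq1$ is chosen large, and then $C_1\simeq1$ is chosen large, so that in particular $h_0\le h\le R$. Join two particles of $X_L$ if their centers are at periodic sup-distance at most $h$. A particle is \emph{crowded} if its connected component has more than $k$ elements. The other particles form an $(h,k)$-sparse family $X_L'$, whose groups are the components.

\begin{prop}[Cost of crowded particles]\label{prop:cost}
For all $S\subset X_L$,
\[
0\le\Ec_L(S)-\Ec_L(S\cap X_L')\lesssim\eta^{1-2/q_0},\qquad\eta:=L^{-d}\sum_{n\in X_L\setminus X_L'}r_n^\kappa.
\]
\end{prop}

\subsection{Preliminary lemmas}
The operator $\Gamma$ is a Fourier multiplier. Its symbol vanishes at frequency zero, and at a frequency of direction $\nu\in\partial B$ it is
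\begin{equation}\label{eq:symbol}
\hat\Gamma(\nu)F=\big(F\nu-(\nu\cdot F\nu)\nu\big)\otimes\nu.
\end{equation}
We use two classical facts; see~\cite[Chapter~II]{Stein} and~\cite[Chapter~VII]{SW}. First, $\|\Gamma g\|_q\lesssim(q+q')\|g\|_q$. Second, the kernel of $\Gamma$ satisfies
\begin{equation}\label{eq:kernel}
\Gamma(x)=K(x)+O(L^{-d}),\qquad x\in Q_L\setminus\{0\},
\end{equation}
where the whole-space kernel $K$ is smooth, even, and homogeneous of degree $-d$. Uniformity in $L$ follows by scaling. Since $\triangle^2\Gamma$ has a polynomial symbol, the kernel of $\Gamma$ is biharmonic away from the origin.

Fix a radial $\zeta\in C_c^\infty(B)$ with $\int\zeta=1$ and $\int|x|^2\zeta=0$, and set $\zeta_r:=r^{-d}\zeta(\cdot/r)$ and $\Gamma_r:=\zeta_r*\zeta_r*\Gamma$. Define $\Phi_r:\Hc\to L^2(\T)^{d\times d}$ by $\Phi_rf:=\zeta_r*f$. Its adjoint is given by $(\Phi_r^*g)_G=(\zeta_r*g)|_{U_G}$.

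\begin{lem}[Smoothing]\label{lem:smooth}
For $r\le L$, we have $|\Gamma_r|\lesssim r^{-d}$, and $\Gamma_r(x)=\Gamma(x)$ if $|x|>2r$. For $h/8\le r\le L$ and $1\le q\le\infty$,
\[
\|\Phi_rf\|_q\lesssim h^{-d}|f|_q,\qquad|\Phi_r^*g|_q\lesssim\|g\|_q.
\]
\end{lem}

\begin{proof}
The first bound follows from the $L^2$ boundedness of $\Gamma$ and the Cauchy--Schwarz inequality. The mean of a biharmonic function $u$ over $\partial B_s(x)$ is $u(x)+\frac{s^2}{2d}\triangle u(x)$. Hence $\zeta_r*u(x)=u(x)$ if $u$ is biharmonic in $B_r(x)$, which gives the second claim. Finally,
\[
|\Phi_rf(x)|\lesssim r^{-d}\sum_{G:|x-x_G|\lesssim r}\|f_G\|,\qquad
\|(\Phi_r^*g)_G\|\lesssim r^{-d}\int_{|x-x_G|\lesssim r}|g|,
\]
and a ball of radius $O(r)$ contains $O((r/h)^d)$ points $x_G$. This gives the last two bounds for $q=1$ and $q=\infty$, hence for all $q$.
\end{proof}

\begin{lem}[Response of a group]\label{lem:group}
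One can choose $U_G$ and $t=t_G(S)$ with the size bounds of Proposition~\ref{prop:refl}, depending only on $G,S,L$, such that $t=t^*=t\Gamma t$ and such that, whenever $f\in\Hc_G$ is the gradient of a divergence-free field on $U_G$:
\begin{enumerate}[(a)]
\item $\Gamma tf\perp\Nc_S$, and $(\Gamma tf)^\sym=f^\sym$ in $I_S$;
\item $tf=0$ if $f^\sym=0$ in $I_S$.
\end{enumerate}
\end{lem}

\begin{proof}
Start from the balls $B(x_n)$, $n\in G$. Whenever the doubles of two balls meet, replace both balls by the fivefold dilate of the larger one. After fewer than $k$ steps, $I_G$ is covered by balls $B^i$ of radius at most $5^k$ with disjoint doubles $2B^i$. Let $U_G:=\bigcup_i2B^i$.

Given $f\in\Hc_G$, project $f|_{2B^i}$ orthogonally onto gradients of divergence-free $H^1(2B^i)$ fields, and write the result as $\nabla u_i$ with $\int_{2B^i}u_i=0$. Take a cut-off $\chi_i\in C_c^\infty(2B^i)$ equal to $1$ in $B^i$. The divergence of $\chi_iu_i$ is supported in the annulus $2B^i\setminus B^i$ and has mean zero, so it can be removed with Bogovskii's operator on that annulus~\cite[Section~III.3]{Galdi}. Let $Yf$ be the sum over $i$ of the gradients of the corrected fields. Then $Y=Y_G:\Hc_G\to H$ is linear, $\|Y\|\lesssim1$, and $Yf$ is supported in $U_G$. Moreover,
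\begin{equation}\label{eq:Y}
Yf=f\ \text{ in }I_G\quad\text{if $f$ is the gradient of a divergence-free field on $U_G$}.
\end{equation}

Let $\Pi$ be the orthogonal projection onto $H\cap\Nc_S^\perp$, and set $t:=Y^*\Pi Y$. For $g\in H$, \eqref{eq:Y} gives $g-Y(g|_{U_G})\in\Nc_S$, that is, $\Pi Y\one_{U_G}\Gamma=\Pi$. Taking adjoints yields $\Gamma Y^*\Pi=\Pi$, hence $\Gamma t=\Pi Y$. All the claims follow from this identity and~\eqref{eq:Y}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:refl}}
For $h_0$ large, the sets $U_G$ are at mutual distance at least $h/2$. Let $r=h/8$. By Lemma~\ref{lem:smooth}, $\Gamma'$ is the off-diagonal part of $\Phi_r^*\Gamma\Phi_r$, whose diagonal blocks have norm $O(h^{-d})$. The same lemma then gives~\eqref{eq:CZ}. In particular, $1+\Gamma't$ is invertible for $h_0$ large.

Set $f:=(1+\Gamma't)^{-1}E$, so that $\tau=tf$ and $f=E-\Gamma'\tau$. Each $f_G$ is the gradient of a divergence-free field on $U_G$, and $E-\Gamma\tau=f_G-\Gamma t_Gf_G$ there. By Lemma~\ref{lem:group}(a), $-\Gamma\tau$ is the gradient of an admissible field and is orthogonal to $\Nc_S$. Thus it equals $\nabla\psi_L^S$. Lemma~\ref{lem:group}(b) now gives $t(E-\Gamma\tau)=0$, whence
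\[
2L^d\Ec_L(S)=\langle\Gamma\tau,tf\rangle=\langle t\Gamma\tau,f\rangle=\langle tE,f\rangle=\langle E,\tau\rangle.
\]
This proves~\eqref{eq:rep}.\qed

\subsection{Proof of Proposition~\ref{prop:cost}}
The lower bound holds because $\Ec_L$ increases with the set of constraints. For the upper bound, let $\psi:=\psi_L^{S\cap X'_L}$ and let $\tau$ be as in~\eqref{eq:rep}. We proceed in two steps.

\step1{Bound on the flow around crowded particles.}
By~\eqref{eq:CZ} and~\eqref{eq:param}, $\Gamma't$ has norm at most $\frac12$ for $|\cdot|_{q_0}$, so $|\tau|_{q_0}\lesssim|E|_{q_0}\lesssim1$. With $r=h/8$, write
\[
g:=E-\Gamma_1*\tau=E-\zeta_r*\Gamma\Phi_r\tau-(\Gamma_1-\Gamma_r)*\tau.
\]
The middle term has $L^{q_0}$ norm $O(q_0h^{-d})=O(1)$. The kernel $\Gamma_1-\Gamma_r$ is bounded and supported in $|x|\le2r$, so the last term is at most $C\sum_{G:|x-x_G|\lesssim h}\|\tau_G\|$, a sum of $O(1)$ terms. Hence $\|g\|_{q_0}\lesssim1$.

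Let $v$ be a smooth divergence-free field on $\R^d$ with $\nabla v=\zeta*g$. Since $\nabla\psi$ is biharmonic away from $\bigcup_GU_G$, we have $\nabla v=E+\nabla\psi$ on all crowded particles.

\step2{Construction of a competitor.}
As $h\ge4$, the crowded particles form a union of clusters $J$ of the family $X_L$. Fix such a $J$. Take a ball $B_J\supset I_J+\rho B$ of radius $r_J\ge1$, with $r_J\lesssim r_n$ for all $n\in J$. Put the origin at its center, normalize $v(0)=0$, and define
\[
A_{ij}(x):=\int_0^1s^{d-2}\big(v_i(sx)x_j-v_j(sx)x_i\big)\,ds.
\]
Then $A$ is skew-symmetric and $\partial_jA_{ij}=v_i$. Let $\chi\in C_c^\infty(I_J+\rho B)$ equal $1$ in $I_J$, with derivatives of order at most two bounded by $O(1)$. The field $w_J:=\Div(\chi A)=\chi v+A\nabla\chi$ is divergence-free, equals $v$ in $I_J$, and satisfies $|\nabla w_J|\lesssim r_J^2\sup_{B_J}|\nabla v|$.

Let $\mathcal M$ be the Hardy--Littlewood maximal function of $|g|^{q_0/2}$, and let $\mathcal M_n:=\inf_{B(x_n)}\mathcal M$. For any $n\in J$,
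\[
\sup_{B_J}|\nabla v|\lesssim\Big(\int_{B_J+B}|g|^{q_0/2}\Big)^{2/q_0}\lesssim(r_n^d\mathcal M_n)^{2/q_0}.
\]
The fields $w_J$ have disjoint supports, of volume $O(\sharp J)$, which avoid $I_{X'_L}$. Set $w:=\sum_Jw_J$. Then $\psi-w$ is admissible for $S$, and $\nabla w\perp\nabla\psi$. Therefore
\[
\Ec_L(S)-\Ec_L(S\cap X'_L)\le\fint_\T|\D(w)|^2\lesssim L^{-d}\sum_{n\in X_L\setminus X_L'}r_n^{4+4d/q_0}\mathcal M_n^{4/q_0}.
\]
For $C_1$ large we have $(4q_0+4d)/(q_0-2)\le\kappa$. By H\"older's inequality, the right-hand side is at most $\eta^{1-2/q_0}(L^{-d}\sum_n\mathcal M_n^2)^{2/q_0}$. The balls $B(x_n)$ have bounded overlap, so the maximal inequality in $L^2$ bounds the last factor by $C\|g\|_{q_0}^2\lesssim1$.\qed

\section{Polynomial approximation under random deletion}\label{sec:poly}

\subsection{Main result}
Write $z+x:=(z_1+x,\dots,z_s+x)$, and define the coarse-grained intensities
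\[
\lambda_s(q,R):=\sup_{z\in(\R^d)^s}\E\Big[\Big(\fint_{Q_R}Z_s(z+x)\,dx\Big)^q\Big]^{\frac1q},\qquad
\Lambda(R):=\max_{s_1+\dots+s_j=m}\ \prod_{i=1}^j\lambda_{s_i}\big(\tfrac m{s_i},R\big).
\]
The maximum is over all $j\ge1$ and $s_i\ge1$. The term $j=1$ shows that $\Lambda(R)\ge\lambda_m$.

\begin{prop}\label{prop:poly}
For all $L,R\ge R_0$, there is a polynomial $\pi$ of degree at most $k$ such that
\[
\sup_{[0,1]}|b_L-\pi|\lesssim\big(\Lambda(R)+R^{-1}\big)(\log R)^k+\Kc_m.
\]
\end{prop}

\subsection{Proof of Proposition~\ref{prop:poly}}
For operators $A$ and $V$, set $\Tc_V(A):=A(1+VA)^{-1}$. We use the identity
\begin{equation}\label{eq:res}
\Tc_V(A)-\Tc_V(A')=(1+AV)^{-1}(A-A')(1+VA')^{-1}.
\end{equation}
Differentiating it and setting $\tilde V:=V(1+AV)^{-1}$, we also get
\begin{equation}\label{eq:der}
{\rm d}^j\Tc_V(A)[u_1,\dots,u_j]=(-1)^{j-1}\sum_{\sigma}(1+AV)^{-1}u_{\sigma(1)}\tilde Vu_{\sigma(2)}\cdots\tilde Vu_{\sigma(j)}(1+VA)^{-1},
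\end{equation}
where $\sigma$ runs over permutations. Since $q_0=\log R$, we have
\begin{equation}\label{eq:absorb}
y^{1-2/q_0}\lesssim y+R^{-1}\qquad\text{for all }y\ge0.
\end{equation}
The proof has six steps. We assume $R\le L$ in the first five.

\step1{Removal of crowded particles.}
If $h<\ell$, no particle is crowded. Otherwise $h^d=C_0\log R$, and each crowded particle has $k$ others within sup-distance $kh$. By~\eqref{eq:lambda}, the expected number of crowded particles is then $O(L^d\lambda_mh^{dk})$. As $r_n\lesssim1$ unless $\sharp J_n\ge m$, we obtain
\begin{equation}\label{eq:eta}
\E[\eta]\lesssim\lambda_m(\log R)^k+\Kc_m.
\end{equation}
By Proposition~\ref{prop:cost} and~\eqref{eq:absorb}, it suffices to approximate $p\mapsto\E[\Ec_L(S)]$ for $S:=X_L^{(p)}\cap X_L'$. The family $X_L'$ and its groups are determined \emph{before} the random deletion. We denote by $\E_p$ the expectation over the deletion alone.

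\step2{Separation of near and far interactions.}
Let $\Phi:=\Phi_R$ and $N:=\Gamma'-\Phi^*\Gamma\Phi$. By~\eqref{eq:kernel} and Lemma~\ref{lem:smooth}, the blocks of $N$ satisfy
\begin{equation}\label{eq:N}
e^{|x_G-x_{G'}|/R}\|N_{GG'}\|\lesssim\gamma(x_G-x_{G'}),\qquad\gamma(x):=(h+|x|)^{-d}e^{-|x|/R}.
\end{equation}
We have $\int_\T\gamma\lesssim\log R$. Also, $\gamma$ is \emph{slowly varying}, in the sense that $\gamma(x+y)\simeq\gamma(x)$ for $|y|\lesssim h$.

Let $c\ge1$ bound all the norms $\|t_G(S)\|$. Consider the symmetric matrix $\mathsf n:=(c\|N_{GG'}\|)_{G,G'}$, and set
\[
W:=\sum_{j\ge0}\mathsf n^j,\qquad\tilde W_{GG'}:=e^{|x_G-x_{G'}|/R}\,W_{GG'}.
\]
We compare sums over groups with integrals over the disjoint cubes $Q_h(x_G)$. The weighted matrix $e^{|x_G-x_{G'}|/R}\mathsf n_{GG'}$ then has row sums $O(h^{-d}\log R)$, and its $j$th power is bounded by $C^jh^{-d(j-1)}\gamma^{*j}(x_G-x_{G'})$. For $C_0$ large, the row and column sums of $\tilde W$ are thus at most $2$.

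When a particle index appears in $W$ or $\tilde W$, it stands for its group. We claim that
\begin{equation}\label{eq:w}
\tilde W_{nn'}\lesssim w(x_n-x_{n'})\quad\text{for }n\ne n',\qquad\int_\T w\lesssim\log R,
\end{equation}
for the deterministic, slowly varying function
\[
w(x):=\sum_{j\ge1}C^jh^{-d(j-1)}\gamma^{*j}(x)+h^{-d}(\log R)\,e^{-|x|/h}.
\]
The series handles particles in different groups. Two distinct particles can share a group only if $h\ge\ell$. In that case $h^d=C_0\log R$, and the last term is $\gtrsim1$ at $x=x_n-x_{n'}$. This proves~\eqref{eq:w}.

For any block-diagonal $t$ with $\|t_G\|\le c$, Neumann series show that the blocks of
\begin{equation}\label{eq:three}
(1+tN)^{-1},\qquad(1+Nt)^{-1},\qquad N(1+tN)^{-1}
\end{equation}
are bounded in norm by the entries of $W$. For $t=\bigoplus_Gt_G(S\cap G)$, define
\[
T(S):=\Tc_N(t),\qquad M(S):=\Phi T(S)\Phi^*,\qquad\bar M(p):=\E_p[M(S)].
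\]
By Lemma~\ref{lem:smooth}, $M$ and $\bar M$ have norm $O(h^{-d})$ on every $L^q(\T)$. For $C_0$ large it follows that
\begin{equation}\label{eq:inv}
(1+M\Gamma)^{-1}\text{ and }(1+\Gamma M)^{-1}\text{ have norm at most $2$ on }L^q(\T),\quad q_0'\le q\le q_0,
\end{equation}
and the same holds for $\bar M$. As $\Phi^*E=E$, the equation $\tau=t(E-\Gamma'\tau)$ becomes $\tau=T\Phi^*(E-\Gamma\Phi\tau)$. Hence $\Phi\tau=\Tc_\Gamma(M)E$, and~\eqref{eq:rep} gives
\begin{equation}\label{eq:coarse}
2\Ec_L(S)=\fint_\T E:\Tc_\Gamma(M(S))E.
\end{equation}

\step3{Concentration.}
Set $\bar b(p):=\frac12\fint_\T E:\Tc_\Gamma(\bar M(p))E$. We show that
\begin{equation}\label{eq:conc}
|\E_p[\Ec_L(S)]-\bar b(p)|\lesssim R^{-d/2}.
\end{equation}
The field $g:=(1+\Gamma\bar M)^{-1}E$ does not depend on $S$, and $\|g\|_2\le2$. By~\eqref{eq:res}, \eqref{eq:inv}, and~\eqref{eq:coarse}, it is enough to prove $\E_p\|(M-\bar M)g\|_2^2\lesssim R^{-d}$.

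Suppose that $S$ and $S'$ differ only in the group $G$. We apply~\eqref{eq:res} to $T(S)-T(S')$ and use $\int_\T|\Phi f|^2\lesssim R^{-d}(\sum_{G'}\|f_{G'}\|)^2$. This gives
\[
\int_\T|(M(S)-M(S'))g|^2\lesssim R^{-d}\Big(\sum_{G'}W_{GG'}\|(\Phi^*g)_{G'}\|\Big)^2.
\]
The sum over $G$ of the right-hand side is $O(R^{-d}\int_\T|g|^2)$. The sets $S\cap G$ are independent under $\E_p$, so the Efron--Stein inequality~\cite{ES}, applied to each coordinate in an orthonormal basis, yields the claim.

\step4{Derivatives of $\bar M$.}
For $1\le s\le m$, define
\[
\nu_s(x):=R^{-d}\sum_{n_1,\dots,n_s\in X_L}^{\ne}\one_{Q_R(x)}(x_{n_1})\prod_{i=1}^{s-1}w(x_{n_i}-x_{n_{i+1}}),\qquad x\in\T.
\]
We show that, for $p\in[0,1]$ and $q,u,v\ge1$ with $\frac1v=\frac1u+\frac1q$,
\begin{equation}\label{eq:Ms}
\|\bar M^{(s)}(p)g\|_v\lesssim\|\nu_s\|_q\|g\|_u,\qquad
\E\big[\|\nu_s\|_q^q\big]^{\frac1q}\lesssim(\log R)^{s-1}\lambda_s(q,R).
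\end{equation}
Differentiating the Bernoulli measure gives
\[
\partial_p^s\E_p[T(S)]=s!\sum_{F\subset X_L',\ \sharp F=s}\E_p[\delta^FT(S\setminus F)].
\]
Fix $F$, and let $G_1,\dots,G_j$ be the groups that it meets. The signs in $\delta^{F\cap G_i}$ sum to zero. Hence $\delta^FT(S\setminus F)$ is a signed sum of at most $2^s$ mixed differences of $\Tc_N$, with exactly one increment $u_i$ in each block $G_i$. Each $u_i$ is the difference of two values of $t_{G_i}$.

Such a mixed difference is the integral of~\eqref{eq:der} over the points $t+\sum_i\vartheta_iu_i$, $\vartheta\in[0,1]^j$. At these points all blocks have norm at most $c$, by convexity, so the bound on~\eqref{eq:three} applies. As $W_{GG}\ge1$, an ordering of the groups can be replaced by an ordering of the particles of $F$. We obtain
\begin{equation}\label{eq:Ts}
\big\|(\partial_p^s\E_p[T(S)])_{GG'}\big\|\lesssim\sum_{n_1,\dots,n_s\in X_L'}^{\ne}W_{Gn_1}W_{n_1n_2}\cdots W_{n_sG'}.
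\end{equation}
Let $\omega(x):=R^{-d}e^{-|x|/R}$. The bound on the column sums of $\tilde W$ gives
\[
R^{-d}\sum_{G:|x-x_G|\lesssim R}W_{Gn}\lesssim\omega(x-x_n).
\]
In addition, $\omega(y-x_{n_s})\le\omega(y-x_{n_1})\prod_ie^{|x_{n_i}-x_{n_{i+1}}|/R}$. By~\eqref{eq:w}, the kernel of $\bar M^{(s)}$ is therefore bounded by a constant times
\[
\sum^{\ne}_{n_1,\dots,n_s}\omega(x-x_{n_1})\,\omega(y-x_{n_1})\prod_{i=1}^{s-1}w(x_{n_i}-x_{n_{i+1}})\lesssim\int_\T\omega(x-z)\nu_s(z)\omega(y-z)\,dz.
\]
Thus $|\bar M^{(s)}g|\lesssim\omega*(\nu_s\,(\omega*|g|))$, which gives the first bound in~\eqref{eq:Ms}.

For the second, let $Z_s^\T$ be defined as in~\eqref{eq:lambda}, with indices in $X_L$ and cubes taken modulo $L$. Since $\ell\le2h$ and $w$ is slowly varying, we have, with $z_1:=0$,
\[
\nu_s(x)\lesssim\int_{(Q_L)^{s-1}}\prod_{i=1}^{s-1}w(z_i-z_{i+1})\Big(\fint_{Q_{2R}(x)}Z_s^\T(z+y)\,dy\Big)dz_2\dots dz_s.
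\]
As $R\le L$, the inner average is bounded by a sum of $O(1)$ terms of the form $\fint_{Q_R}Z_s(z'+y)\,dy$, with deterministic $z'$. Minkowski's inequality and~\eqref{eq:w} conclude the proof of~\eqref{eq:Ms}.

\step5{Conclusion for $R\le L$.}
By~\eqref{eq:der} and the chain rule, $\bar b^{(m)}$ is a linear combination of $O(1)$ terms
\[
\fint_\T E:(1+\bar M\Gamma)^{-1}\bar M^{(s_1)}\tilde\Gamma\bar M^{(s_2)}\cdots\tilde\Gamma\bar M^{(s_j)}(1+\Gamma\bar M)^{-1}E,
\]
where $s_1+\dots+s_j=m$ and $\tilde\Gamma:=\Gamma(1+\bar M\Gamma)^{-1}$. Define $q_i$ by $\frac1{q_i}:=(1-\frac2{q_0})\frac{s_i}m$.

We read the product from right to left, starting in $L^{q_0}$. By~\eqref{eq:Ms}, each $\bar M^{(s_i)}$ raises the inverse exponent by $1/q_i$, so we end in $L^{q_0'}$. The two outer factors are bounded by~\eqref{eq:inv}. Each $\tilde\Gamma$ acts on a space whose inverse exponent lies in $[\frac1{2m},1-\frac1{2m}]$, where its norm is $O(1)$. The term is thus bounded by $C\prod_i\|\nu_{s_i}\|_{q_i}$, uniformly in $p$.

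Since $Z_s\lesssim1$, we have $\lambda_{s_i}(q_i,R)\lesssim\lambda_{s_i}(m/s_i,R)^{1-2/q_0}$. H\"older's inequality in probability, \eqref{eq:Ms}, and~\eqref{eq:absorb} yield
\[
\E\Big[\sup_{[0,1]}|\bar b^{(m)}|\Big]\lesssim(\log R)^k\Lambda(R)^{1-2/q_0}\lesssim(\log R)^k\big(\Lambda(R)+R^{-1}\big).
\]
In view of Step~1 and~\eqref{eq:conc}, the Taylor polynomial of degree $k$ of $\E[\bar b]$ has the required property.

\step6{The case $R>L$.}
We use~\eqref{eq:param} with $L$ in place of $R$, and we take $N:=\Gamma'$, with no far part. The bound~\eqref{eq:N} still holds with $L$ in place of $R$, and now $2\Ec_L(S)=L^{-d}\langle E,T(S)E\rangle$. By~\eqref{eq:Ts}, \eqref{eq:w}, and the second bound in~\eqref{eq:Ms} with $q=1$, the $m$th derivative of $\E[\Ec_L(S)]$ is $O(\lambda_m(\log L)^k)$. Moreover, either $\eta=0$ or $\eta\ge L^{-d}$, so that $\eta^{1-2/\log L}\lesssim\eta$. By~\eqref{eq:eta}, the total error is $O(\lambda_m(\log L)^k+\Kc_m)$, which suffices.\qed

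\section{Cluster expansion in the large-volume limit}\label{sec:limit}

\subsection{Preliminary lemmas}
To treat both items of Theorem~\ref{th:main} together, we set $(\e_m,\xi,\beta):=(\lambda_m^*,\ell,1)$ in case~(i). In case~(ii), we set $\e_m:=\lambda_m$ and take $\xi,\beta$ from (Mix). In both cases, $0<\e_m\le\ell^{-dm}$.

\begin{lem}[Coarse-grained intensities]\label{lem:Lambda}
For $R\ge\ell$, we have $\Lambda(R)\lesssim\e_m+(\xi/R)^{\beta/m}$.
\end{lem}

\begin{proof}
All factors in $\Lambda(R)$ are $O(1)$, and $\lambda_m(1,R)=\lambda_m\le\e_m$. Let $1\le s\le k$.

In case~(i), take $q:=\lceil m/s\rceil$, so that $m\le qs\le2k$. We expand the $q$th power in the definition of $\lambda_s(q,R)$ as an average of $\prod_{i=1}^qZ_s(z+y_i)$ over $(y_i)_i\in(Q_R)^q$. Outside a fraction $O((\ell/R)^d)$ of these tuples, cubes from different factors are disjoint, and the product is a value of $Z_{qs}$. Hence
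\[
\lambda_s(\tfrac ms,R)\le\lambda_s(q,R)\lesssim\lambda_{qs}^{1/q}+(\ell/R)^{1/m}\le(\lambda_m^*)^{s/m}+(\ell/R)^{1/m}.
\]

In case~(ii), the covariance inequality for bounded variables under (Mix) bounds the covariance of $Z_s(z+x)$ and $Z_s(z+y)$ by
\[
C\sum_{i,j}\min\big\{1,(\xi/|x-y+z_i-z_j|)^\beta\big\}.
\]
The average over $Q_R$ thus has variance $O((\xi/R)^\beta)$. Since it is bounded, we get $\lambda_s(\frac ms,R)\le\lambda_s+C(\xi/R)^{\beta/m}$. Finally, $\prod_i\lambda_{s_i}\le\lambda_m$, as follows from (Mix) by moving the patterns far apart; see also~\cite[Lemma~1.1]{DG}.
\end{proof}

The next lemma is a variant of the usual consistency argument for periodization.

\begin{lem}[Periodization]\label{lem:per}
Let $b:=E:\Bb E-1$, and let $\tilde X_L\subset X_L$ depend measurably on the configuration.
\begin{enumerate}[(a)]
\item If $\tilde X_L$ contains all particles centered in $Q_{L-c}$ for a fixed $c$, then
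\[b\le\liminf_{L\uparrow\infty}\E[\Ec_L(\tilde X_L)].\]
\item If $\tilde X_L$ is $(h,k)$-sparse for a fixed $h\ge h_0$, then
\[\limsup_{L\uparrow\infty}\E[\Ec_L(\tilde X_L)]\le b.\]
\end{enumerate}
\end{lem}

\begin{proof}
For~(a), we pass to a subsequence that realizes the lower limit, which we may assume finite. Let $\psi_L[\varpi]$ be the periodic minimizer for $\tilde X_L$ in the configuration $\varpi$, and set
\[
g_L(\varpi,x):=\fint_{Q_L}\nabla\psi_L[\varpi+y](x+y)\,dy.
\]
This is the gradient of a divergence-free field. By stationarity and periodicity, $\E[g_L(x)]=0$ and
\[
\E|g_L^\sym(x)|^2\le\E[\Ec_L(\tilde X_L)],\qquad\E|g_L(x)|^2\le2\E[\Ec_L(\tilde X_L)].
\]
For $x,z$ in a bounded set, consider $g_L(\varpi-z,x)-g_L(\varpi,x+z)$ and $(g_L^\sym(x)+E)\one_{\cup_nI_n}(x)$. Each involves only a set of $y$'s of volume $O(L^{d-1})$, so each tends to $0$ in mean square by the Cauchy--Schwarz inequality. Any weak limit of $g_L$ is therefore admissible in~\eqref{eq:B}, and~(a) follows by lower semicontinuity.

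For~(b), let $\psi$ be admissible in~\eqref{eq:B}. The ergodic theorem and Rellich's theorem give the sublinearity property $\E\fint_{Q_L}|\psi-\fint_{Q_L}\psi|^2=o(L^2)$. Given $\vartheta\in(0,1)$, we cut off $\psi-\fint_{Q_L}\psi$ in a boundary layer of width $\vartheta L$ and correct the divergence with Bogovskii's operator on $Q_L$. This produces a divergence-free $u\in H^1_0(Q_L)^d$ with
\[
\limsup_{L\uparrow\infty}\E\fint_{Q_L}|\nabla(u-\psi)|^2\lesssim\vartheta\,\E|\nabla\psi|^2.
\]
On $U_G$, set $f_G:=\nabla(\psi-u)$ if $U_G$ does not meet $\partial Q_L$, and $f_G:=-E-\nabla u$ otherwise. By~\eqref{eq:Y}, $\nabla u+\sum_GY_Gf_G$ is the gradient of an admissible field for $\tilde X_L$. The groups of the second kind lie within distance $O(h)$ of $\partial Q_L$, so
\[
\E\fint_\T\Big|\sum_GY_Gf_G\Big|^2\lesssim\E\fint_{Q_L}|\nabla(u-\psi)|^2+\frac hL\big(1+\E|\nabla\psi|^2\big).
\]
It remains to let $L\uparrow\infty$, then $\vartheta\downarrow0$, and to minimize over $\psi$.
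\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
For $p\in(0,1]$, set
\[
\Theta_m(p):=p^m\Big(\e_m\log^{m-1}\Big(2+\frac\xi{p^m\e_m}\Big)+\Kc_m\Big)\lesssim p^m(1+|\log p|)^k\,\Theta_m(1).
\]
Since $\lambda_m^*\le\ell^{-dm}$, both asserted estimates follow from $|\Rb^m|+|\Bb^m|\lesssim\Theta_m(1)$. We prove this in four steps.

\step1{Reduction to the deleted processes.}
The process $\Pc^{(p)}$ is stationary and ergodic, as it comes from an independent marking. It satisfies the hardcore condition with the same $\ell$, and its intensities are $p^j\lambda_j$. Conditioning on $\Pc$ shows that it inherits (Mix). If $n$ belongs to a cluster of at least $m$ retained particles, then $n$ is retained together with $k$ of the $O(1)$ other particles within distance $4k$. Hence $\Kc_m(\Pc^{(p)})\lesssim p^m\Kc_m$.

We apply Proposition~\ref{prop:poly} and Lemma~\ref{lem:Lambda} to $\Pc^{(p)}$, with
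\begin{equation}\label{eq:R}
R:=R_0+\xi(p^m\e_m)^{-m/\beta}.
\end{equation}
For all $L\ge R_0$, this shows that $b_L$ is uniformly within $C\Theta_m(p)$ of a polynomial of degree at most $k$ on $[0,p]$.

\step2{Campanato iteration.}
Let $\pi_i$ be the polynomial obtained for $p=2^{-i}$. On $[0,2^{-i-1}]$ we have
\[
|\pi_{i+1}-\pi_i|\lesssim2^{-im}(1+i)^k\,\Theta_m(1).
\]
By scaling and equivalence of norms on polynomials, the coefficient of $p^j$ in $\pi_{i+1}-\pi_i$ is $O(2^{-i(m-j)}(1+i)^k\Theta_m(1))$. This is summable in $i$ for $j\le k$. Hence $\pi_i$ converges to a polynomial $\pi_\infty$, and summing the tails gives
\[
\sup_{[0,2^{-i}]}|b_L-\pi_\infty|\lesssim2^{-im}(1+i)^k\,\Theta_m(1).
\]
In particular $b_L-\pi_\infty=o(p^k)$, so $\pi_\infty$ is the Taylor polynomial of $b_L$. By~\eqref{eq:bL}, we have proved, uniformly in $L\ge R_0$,
\begin{equation}\label{eq:taylor}
\Big|b_L(p)-\sum_{j=1}^k\frac{p^j}{j!}E:\Bb_L^jE\Big|\lesssim p^m(1+|\log p|)^k\,\Theta_m(1).
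\end{equation}

\step3{Large-volume limit.}
Let $b(p):=E:\Bb(\Pc^{(p)})E-1$. We apply Proposition~\ref{prop:cost}, \eqref{eq:absorb}, and~\eqref{eq:eta} to $\Pc^{(p)}$, with $R$ as in~\eqref{eq:R}. For $L\ge R$, they show that $b_L(p)$ exceeds the expected energy of the uncrowded particles by at most $C\Theta_m(p)$. That energy is $O(1)$ by~\eqref{eq:rep}. Lemma~\ref{lem:per} then shows that $b(p)$ is finite and that
\[
b(p)\le\liminf_{L\uparrow\infty}b_L(p)\le\limsup_{L\uparrow\infty}b_L(p)\le b(p)+C\Theta_m(p).
\]
Together with~\eqref{eq:taylor}, this gives, for every $p\in(0,1]$,
\[
\limsup_{L\uparrow\infty}\Big|b(p)-\sum_{j=1}^k\frac{p^j}{j!}E:\Bb_L^jE\Big|\lesssim p^m(1+|\log p|)^k\,\Theta_m(1).
\]
These polynomials therefore stay bounded as $L\uparrow\infty$. Any two of their limit points differ by $o(p^k)$, hence coincide. So the limits $\Bb^1,\dots,\Bb^k$ exist, and the choice $p=1$ gives $|\Rb^m|\lesssim\Theta_m(1)$. Since $k$ is arbitrary, all the limits $\Bb^j$ exist.

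\step4{Bound on the coefficients.}
The cluster coefficients of $\Pc^{(p)}$ are $p^j\Bb^j$. Applying Step~3 to $\Pc^{(p)}$ at orders $k$ and $k+1$, and subtracting, we get $p^m|\Bb^m|\lesssim\Theta_m(p)+\Theta_{m+1}(p)$. As $\e_{m+1}\lesssim1$ and $\Kc_{m+1}\le\Kc_m$, this implies
\[
|\Bb^m|\lesssim p^{-m}\Theta_m(p)+(p\xi)^{1/2}.
\]
The choice $p=1\wedge(\e_m^2/\xi)$ yields $|\Bb^m|\lesssim\Theta_m(1)$.\qed

\section{Optimality of the estimates}\label{sec:opt}

\subsection{Preliminary facts on spheres}
From now on all particles are unit balls. For a fixed finite set $Y$ of centers,
\begin{equation}\label{eq:finite}
\one_{Q_L}\nabla\psi_L^Y\to\nabla\psi^Y\quad\text{in }L^2(\R^d).
\end{equation}
Indeed, weak limits are admissible for the whole-space problem. Conversely, cutting off $\psi^Y$ on a large annulus, after subtracting its mean there, and correcting the divergence gives periodic competitors with almost the same energy. The energies thus converge, and~\eqref{eq:finite} follows from uniqueness of the minimizing gradient.

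Set $c_*:=(d+2)|B|$. Einstein's computation reads $\int_{\R^d}|\nabla\psi^{\{0\}}|^2=c_*|E|^2$; see~\cite[Proposition~2]{DG}. For a single ball, Lemma~\ref{lem:group} and~\eqref{eq:finite} then give
\begin{equation}\label{eq:single}
\langle F',tF\rangle\to c_*\,(F')^\sym:F^\sym\qquad\text{for constant trace-free matrices }F,F'.
\end{equation}
By~\eqref{eq:symbol}, $K(x)$ is a symmetric operator that annihilates $\Id$ and takes trace-free values. Moreover,
\begin{equation}\label{eq:nondeg}
F:E\ne0\quad\Longrightarrow\quad F:K(\cdot)E\not\equiv0\ \text{ on }\R^d\setminus\{0\}.
\end{equation}
Otherwise the symbol $F:\hat\Gamma(\nu)E$ would be constant. But it vanishes at eigenvectors of $E$, while its spherical mean is $\frac1{d+2}F:E$.

Let $e_L,a_L$ be defined as in~\eqref{eq:ea}, with $\psi_L^Y$ in place of $\psi^Y$ and integrals over $\T$. We expand~\eqref{eq:rep} in a Neumann series for two distant singletons, and treat two nearby balls as one group. This gives, on $\T$,
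\begin{equation}\label{eq:pair}
|a_L(z)|\lesssim(1+|z|)^{-d},\qquad|e_L(z)+a_L(z)|\lesssim(1+|z|)^{-2d},\qquad\int_\T a_L=0.
\end{equation}
The last identity holds because periodic gradients have mean zero. By~\eqref{eq:finite}, $e_L\to e$ and $a_L\to a$ pointwise. Using~\eqref{eq:kernel} and~\eqref{eq:single}, we deduce, for large $|z|$,
\begin{equation}\label{eq:easym}
e(z)=-c_*^2\,E:K(z)E+O(|z|^{-d-1}).
\end{equation}

\subsection{Proof of Theorem~\ref{th:opt}}
We take $\ell=\rho=1$. Replacing $\ell$ by the exact minimal distance can only decrease the intensities, up to a constant factor. Let $\Qc_\mu$ be the Mat\'ern process obtained from a Poisson process of intensity $\mu$ by deleting every point that has a neighbor within distance $\mu^{-1/d}$. It has intensity $\simeq\mu$, $j$-point densities at most $\mu^j$, and range of dependence at most $2\mu^{-1/d}$. The proof has three steps.

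\step1{Lower bounds by mixed differences.}
In both examples, $\Pc$ is a union of $m$ jointly stationary and ergodic processes $\Pc_1,\dots,\Pc_m$, and it is $(h,m)$-sparse for some large $h$. For $A\subset\{1,\dots,m\}$, let $\Pc_A:=\bigcup_{i\in A}\Pc_i$, and define
\[
\Delta:=\sum_A(-1)^{m-\sharp A}\,E:\Bb(\Pc_A)E.
\]
A set of at most $k$ particles misses one of the $\Pc_i$. Hence the coefficients $\Bb^1,\dots,\Bb^k$ cancel in this sum, and
\begin{equation}\label{eq:Delta}
\max_A|\Rb^{k+1}(\Pc_A)|\ge2^{-m}|\Delta|.
\end{equation}
The ensemble in the statement will be a maximizing $\Pc_A$, whose intensities are at most those of $\Pc$. By Lemma~\ref{lem:per}, $\Delta=\lim_L\Delta_L$, where $\Delta_L$ is the same mixed difference for the expected periodic energy of the particles centered in $Q_{L-2h}$.

\step2{Proof of (i).}
As in~\cite[Theorem~7]{DG}, the logarithms come from correlations that are anisotropic over many scales. By~\eqref{eq:nondeg}, there is a unit vector $\nu$ such that the operator $F\mapsto(K(\nu)F)^\sym$ on symmetric trace-free matrices has an eigenvalue $\alpha\ne0$. Let $E$ be a unit eigenvector. Fix a narrow convex cone around $\nu$ and a large constant $h_1$. For $R\gg h_1$, let $y_1,\dots,y_k$ be independent and uniform in the part of the cone where $h_1<|y|<R$. We call
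\[
Y:=\{0,\ y_1,\ y_1+y_2,\ \dots,\ y_1+\dots+y_k\}
\]
a \emph{molecule}. Attach an independent molecule to each point of $\Qc_\mu$, with $\mu=cR^{-dk}$ and $c$ a small constant. Let $\Pc_i$ consist of the $i$th points of the molecules.

In~\eqref{eq:lambda}, the $m$-tuples from a single molecule contribute $O(\mu R^{-dk})$, and those that involve at least two molecules contribute $O(\mu^2)$. Thus $\lambda_m\lesssim\mu^2$. Assumption (Mix) holds with $\beta=1$ and $\xi\simeq\mu^{-1/d}\lesssim1/\lambda_m$. Proposition~\ref{prop:refl}, with molecules as groups and $h\simeq\mu^{-1/d}$, gives
\begin{equation}\label{eq:mol}
\Delta_L=\big(\lambda(\Qc_\mu)+o(1)\big)\,\E\big[L^d\delta^Y\Ec_L(\varnothing)\big]+O(\mu^2)\qquad\text{as }L\uparrow\infty.
\end{equation}

We now apply Proposition~\ref{prop:refl} to $Y$, with singletons as groups, and expand~\eqref{eq:rep} in a Neumann series. Then $2L^d\delta^Y\Ec_L(\varnothing)$ is a sum over walks that visit every point of $Y$. Assign to a walk with steps $z_i$ the weight $\prod_i(h_1+|z_i|)^{-d}$.

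Up to sign, all steps lie in the cone and have length at least $h_1$. By~\eqref{eq:kernel} and~\eqref{eq:single}, for $L$ large, a walk with exactly $k$ steps contributes $c_*^m(-\alpha)^k\prod_i|z_i|^{-d}$ times a factor in $[\frac12,2]$. All these contributions have the same sign.

In a longer walk, erasing a repeated visit increases the weight by a factor $\gtrsim h_1^d$, by the triangle inequality. The walks with $j>k$ steps thus contribute at most $C^jh_1^{-d(j-k)}$ times the largest weight of a walk with $k$ steps. For $h_1$ large their total is negligible.

Consequently, $L^d\delta^Y\Ec_L(\varnothing)$ has a fixed sign and modulus $\gtrsim\prod_i|y_i|^{-d}$. Since $\E|y_i|^{-d}\simeq R^{-d}\log R$, \eqref{eq:mol} gives $|\Delta|\gtrsim\mu^2|\log\mu|^k$ for large $R$. Item~(i) follows from~\eqref{eq:Delta}.

\step3{Proof of (ii).}
Here $k=2$. We place clouds of pairs next to clouds of single particles, and we vary the size of the clouds so that no single distance is favored. By~\eqref{eq:easym} and~\eqref{eq:nondeg}, we can fix $z_0$ with $|z_0|>4$ and $e(z_0)\ne0$. For the groups $\{0\}$ and $G=\{0,z_0\}$, set
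\[
\sigma_L:=t_{\{0\}}(\{0\})E,\qquad\sigma_L':=\big(t_G(G)-t_G(\{0\})-t_G(\{z_0\})\big)E,
\]
and let $g_L(y):=\langle\sigma_L',\Gamma\sigma_L(\cdot-y)\rangle$. Convolution with $g_L$ is bounded on $L^2(\T)$, uniformly in $L$. Along a subsequence, $\sigma_L$ and $\sigma_L'$ converge weakly. By~\eqref{eq:rep}, the matrix $F:=\lim_L\int\sigma_L'$ satisfies $F:E=2e(z_0)\ne0$. For large $|y|$,
\begin{equation}\label{eq:g}
\lim_Lg_L(y)=c_*\,F:K(y)E+O(|y|^{-d-1}).
\end{equation}
By~\eqref{eq:nondeg} and homogeneity, we can fix $z_1$ with $|z_1|>4$ such that $F:K(\cdot)E$ does not vanish on the closure of $B_2(z_1)$.

Let $n$ be a large integer, $v:=1/n$, and $D:=v^{-4}$. Take a uniformly shifted grid of cubes of side $2^nD$. Independently for each cube, choose $i$ uniformly in $\{1,\dots,n\}$ and divide the cube into cells of side $2^iD$. Independently in each cell, choose $y$ uniformly in the concentric cube of half the side, and draw the two balls $B_s(y)$ and $B_s(y+sz_1)$, where $s:=v^{1/d}2^iD$. Let $U$ be the union of the first balls and $U'$ the union of the second balls. Then
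\begin{equation}\label{eq:UU}
\Pm[x\in U]+\Pm[x\in U']\lesssim v,\qquad\Pm[x\in U,\ x'\in U']\lesssim v^2\qquad\text{for all }x,x'.
\end{equation}
For the second bound, distinct cells contribute $O(v^2)$ by conditional independence. A common cell requires $|x-x'|\simeq s$, which leaves $O(1)$ values of $i$ and contributes $O(v/n)$.

With independent Mat\'ern processes, define
\[
\Pc_1:=\Qc_{v^3}\cap U,\qquad\Pc_2:=\Pc_1+z_0,\qquad\Pc_3:=\Qc_{v^2}\cap U'.
\]
These are jointly ergodic, since $(U,U')$ is ergodic and the Mat\'ern processes are mixing. A triple of particles contains either three single particles, or two single particles and a member of a pair, or members of two different pairs, or a full pair and a single particle. By~\eqref{eq:UU}, these four cases give
\[
\lambda_3\lesssim v\cdot v^6+v\cdot v^7+v\cdot v^6+v^2\cdot v^5\lesssim v^7.
\]

We apply Proposition~\ref{prop:refl} with pairs and single particles as groups, and $h^d\simeq v^{-2}$. The groups have intensity $O(v^3)$, so the terms of~\eqref{eq:rep} with at least two factors $\Gamma'$ contribute $O(v^7)$. Among the other terms, only the interaction of a pair with a single particle survives in the mixed difference. Averaging over the Mat\'ern processes, we obtain, with $c\simeq1$,
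\[
\Delta_L=-c\,v^5L^{-d}\,\E\Big[\int_{U\cap Q_L}\int_{U'\cap Q_L}g_L(y-x)\,dy\,dx\Big]+O(v^7)+o(1).
\]
The term $o(1)$ accounts for the boundary layer as $L\uparrow\infty$, by the $L^2$ bound on convolution with $g_L$.

Condition on the cells. The restrictions of $(\one_U,\one_{U'})$ to different cells are then independent, with means bounded pointwise by $O(v)$. By the same $L^2$ bound, the pairs of distinct cells contribute $O(v^2L^d)$ to the expectation. The cells that meet $\partial Q_L$ contribute $o(L^d)$. By~\eqref{eq:g}, each remaining cell interacts with itself by an amount of fixed sign and of size $s^d$, which is $v$ times its volume. Hence $|\Delta|\gtrsim v^6\gtrsim\lambda_3^{6/7}$ for small $v$, and~\eqref{eq:Delta} concludes the proof.\qed

\section{Conclusion: Poisson-like ensembles and hard spheres}\label{sec:concl}

\subsection{Proof of Corollary~\ref{cor:poisson}}
Linked particles have centers at distance at most $4$, so we may assume $\ell\le4$ when estimating $\Kc_m$. By~\eqref{eq:lambda}, the expected number of chains of $j$ distinct, successively linked particles starting in $Q$ is at most $(C\theta)^j$, with $C=C(d,\rho)$. If the longest chain starting from $n$ has $j$ particles, then $r_n\le8j$. Also, the intensity of particles with $\sharp J_n\ge m$ is $O(\lambda_m)$. For $\theta\le\frac1{2C}$, we deduce
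\[
\Kc_m\lesssim\lambda_m+\sum_{j\ge m}j^\kappa(C\theta)^j\lesssim\theta^m.
\]
In particular $\Kc_2<\infty$. Since $\lambda_m^*\le\theta^m$, Theorem~\ref{th:main}(i) gives the result.\qed

\subsection{Proof of Corollary~\ref{cor:BG}}
We use the convergence of the Mayer expansion~\cite[Chapter~4]{Ruelle}. At small activity $\mathfrak z$, the hard-sphere Gibbs measure is unique, stationary, isotropic, and ergodic. Its intensity is $\lambda=\mathfrak z+O(\mathfrak z^2)$, and its $j$-point densities are at most $\mathfrak z^j$. Its pair density satisfies
\[
f_2(z)-\lambda^2=-\mathfrak z^2\one_{|z|<2}+\sum_{j\ge3}\mathfrak z^jc_j(z),\qquad|c_j|\le C^j.
\]
Here $c_j$ is a sum over connected graphs on $j$ vertices, so it is supported in $|z|\le2j$. Therefore
\begin{equation}\label{eq:mayer}
|f_2(z)-\lambda^2\one_{|z|>2}|\lesssim\lambda^3\exp(-|z|).
\end{equation}
Corollary~\ref{cor:poisson}, with $\ell=\rho=d^{-1/2}$, gives $|\Rb^3|\lesssim\varphi^3|\log\varphi|^2$. By~\eqref{eq:finite} and Einstein's computation, $\Bb^1=\frac{d+2}2\varphi\Id$.

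It remains to compute $\Bb^2$. We follow the renormalization of~\cite{BG}, justified for separated particles in~\cite[Proposition~4.6]{DG}. Let $Q'$ be the cube in the definition of $X_L$, and set $\vartheta_L(z):=L^{-d}|Q'\cap(Q'-z)|$. Then
\[
E:\Bb_L^2E=\int_{\R^d}\vartheta_L\,e_Lf_2=\int_{\R^d}\vartheta_L\Big((e_L+a_L)f_2-a_L(f_2-\lambda^2)-\lambda^2a_L\Big).
\]
Since $\int_\T a_L=0$, the last term reduces to a boundary layer and is $O(L^{-1}\log L)$. If $z\notin Q_L$ has reduction $z'\in Q_L$ modulo $L$, then $\vartheta_L(z)\lesssim|z'|/L$. By~\eqref{eq:pair} and~\eqref{eq:mayer}, such $z$ contribute $o(1)$ to the first two terms. On $Q_L$, dominated convergence applies and gives
\[
E:\Bb^2E=\int_{\R^d}(e+a)f_2-\int_{\R^d}a\,(f_2-\lambda^2).
\]
Inserting~\eqref{eq:mayer}, we find $\frac12E:\Bb^2E=c_{\rm BG}\varphi^2+O(\varphi^3)$. Finally, $c_{\rm BG}$ is an $O(d)$-invariant quadratic form in the symmetric trace-free matrix $E$, so it is constant on $|E|=1$.\qed

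\end{document}
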